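\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\near}{\operatorname{near}}

\title{Size-sensitive packing via nearest consistent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the size-sensitive packing lemma of Dutta and Ghosh and of Ezra, which contains Haussler's packing lemma as a special case. An unknown set is recovered from random samples of doubling density, by moving each time to the nearest set that agrees with the new sample. The analysis consists of one union bound, a geometric series and Markov's inequality. It works directly from the shatter function, and uses neither the unit-distance graph nor any part of the Haussler--Chazelle argument.
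\end{abstract}

\section{Introduction}

Let $\cP$ be a family of subsets of a ground set $X$ with $n$ elements. The \emph{distance} between two sets $S,T$ is the size of their symmetric difference $S\sd T$. The family is \emph{$\delta$-separated} if any two distinct members are at distance greater than $\delta$. Packing lemmas bound the size of such a family in terms of its projections onto subsets of $X$.

\begin{defi}[Primal shatter dimension]
For $Y\subseteq X$, the set $S\cap Y$ is the \emph{trace} of $S$ on $Y$, and $\cP|_Y=\{S\cap Y: S\in\cP\}$ is the \emph{projection} of $\cP$. The system $(X,\cP)$ has \emph{primal shatter dimension} $d$, with constant $C\ge1$, if $|\cP|_Y|\le C|Y|^d$ for all nonempty $Y\subseteq X$.
\end{defi}

\begin{theo}[Haussler's packing lemma \cite{Haussler,Matousek}]\label{thm:haussler}
Let $1\le\delta\le n$. A $\delta$-separated system of primal shatter dimension $d$ has $O((n/\delta)^d)$ members, where the implied constant depends only on $C$ and $d$.
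\end{theo}

Motivated by discrepancy bounds, Ezra \cite{Ezra14} considered systems in which small traces are scarce. The system has \emph{size-sensitive shattering constants} $d_1$ and $d_2=d-d_1$, where $1\le d_1\le d$, if
\begin{equation}\label{eq:hyp}
\#\{Q\in\cP|_Y : |Q|\le k\}\;\le\; C|Y|^{d_1}k^{d_2}
\qquad\text{for all } Y\subseteq X \text{ and } 1\le k\le|Y|.
\end{equation}
The choice $k=|Y|$ shows that its primal shatter dimension is then $d$. Ezra proved a packing bound for such systems with an extra polylogarithmic factor. That factor was removed by Dutta and Ghosh \cite{DG} and, independently, by Ezra \cite{Ezra14b}; see also \cite{DEG}. Our purpose is to give a simpler proof of their result.

\begin{theo}[Size-sensitive packing lemma]\label{thm:main}
Let $1\le\delta\le n$, and let $\cP$ be a $\delta$-separated system satisfying \eqref{eq:hyp}. Let $M$ be the number of members of $\cP$ of size at most $l$. If $l\ge\delta/2$, then
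\[
M\;\le\; c^*\Big(\frac n\delta\Big)^{d_1}\Big(\frac l\delta\Big)^{d_2},
\]
where $c^*$ depends only on $C$ and $d$. If $l<\delta/2$, then $M\le1$.
\end{theo}

In particular, this bounds the number of members of size exactly $l$, as stated in \cite{DG}.\footnote{The statement in \cite{DG} does not list the case $l<\delta/2$ separately, but the proof there assumes $l\ge\delta$. Some such proviso is necessary when $d_2>0$: consider a single set of size $l=1$, with $\delta=n$ large.} Theorem~\ref{thm:haussler} is the case $d_2=0$, $l=n$.

\paragraph*{Earlier proofs}
The shortest proof we know of is due to Mustafa \cite{Mustafa}. It adds one application of Markov's inequality to the main estimate in Chazelle's version \cite{Chazelle,Matousek} of Haussler's proof. That estimate is where the work lies. One passes from the shatter function to the VC-dimension, and bounds the number of edges of the unit-distance graph by shifting or induction. One then extends this bound to weighted graphs. Finally, one bounds the expected weight of a random projection from below, by removing one sample point and counting the pairs of sets which that point separates.

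Kupavskii and Zhivotovskiy \cite{KZ} gave a more transparent derivation. They observed that a learning algorithm with small error identifies most members of a packing from their traces. Their algorithm is the one-inclusion graph predictor, whose analysis again rests on the edge bound. They note that an arbitrary consistent learner gives a weaker result. The optimal majority-vote learners of \cite{Hanneke,AHLZ} could be substituted, at the cost of importing their analysis.

\paragraph*{The present proof}
We use neither the graph nor a majority vote. Given a previous guess for an unknown set, we take the \emph{nearest} member of $\cP$ that agrees with a new sample. Then at least half of the new errors are old errors, and the textbook union bound is strong enough to finish. The entire argument is in Sections~\ref{sec:prelim} and~\ref{sec:proof}, and it assumes no earlier result beyond elementary probability.

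Several ingredients are borrowed. Bounding a packing by means of a learner goes back to Benedek and Itai \cite{BI}, and is the approach of \cite{KZ}. The union bound over a doubled sample is that of Vapnik and Chervonenkis \cite{VC} and Haussler and Welzl \cite{HW}. Applying it inside the error region of an earlier guess is the idea of Simon \cite{Simon} and Hanneke \cite{Hanneke}, who use it to analyse majority votes; see also \cite{BHMZ}, where such votes are projected back into the class. The use of Markov's inequality for the sizes of the traces is Mustafa's \cite{Mustafa}. What we add is the nearest-set recursion, which takes the place of the Haussler--Chazelle estimate. Section~\ref{sec:vc} shows that it also gives the known bounds in terms of the VC-dimension, though with larger absolute constants.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting traces}

For real $m,r\ge0$, let $\psi_\cP(m,r)$ be the maximum, over $Y\subseteq X$ with $|Y|\le m$, of the number of sets of size at most $r$ in $\cP|_Y$. Hypothesis \eqref{eq:hyp} gives
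\begin{equation}\label{eq:psi}
\psi_\cP(m,r)\le Cm^{d_1}r^{d_2}\qquad (m,r\ge1).
\end{equation}
Indeed, take $k=\min\{|Y|,\lfloor r\rfloor\}$ if $Y\neq\emptyset$; the empty set carries at most one trace. Since $Cm^d2^{-m/16}$ is bounded for $m\geq 1$, there is also a constant $a\ge0$, depending only on $C$ and $d$, such that
\begin{equation}\label{eq:growth}
|\cP|_Y|\le 2^{a+|Y|/16}\qquad\text{for all }Y\subseteq X.
\end{equation}
Both bounds pass to subfamilies of $\cP$.

\subsection{Samples and nearest consistent sets}

For $0<q\le1$, a \emph{$q$-sample} is a random subset of $X$ containing each element independently with probability $q$.

Fix an ordering of $\cP$. For $R,S\in\cP$ and $A\subseteq X$, let $\near(R,S,A)$ be the set nearest to $R$ among all $T\in\cP$ with $T\cap A=S\cap A$, ties being broken by the ordering. It exists because $S$ is a candidate, and it depends on $S$ only through $S\cap A$.

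\section{Size-sensitive packing bound}\label{sec:proof}

We prove the following statement.

\begin{pre}\label{prop}
Let $\delta>0$, and let $\cP$ be a $\delta$-separated system that satisfies \eqref{eq:growth} and whose members have size at most $l$. Then, with $K=192(a+2)$,
\[
|\cP|\le 4\,\psi_\cP\Big(\frac{Kn}{\delta},\frac{Kl}{\delta}\Big).
\]
\end{pre}

Theorem~\ref{thm:main} follows at once. If $l\ge\delta/2$, apply the proposition to the members of size at most $l$ and use \eqref{eq:psi}; this gives $c^*=4CK^d$. If $l<\delta/2$, any two sets of size at most $l$ are at distance less than $\delta$, so $M\le1$.

\paragraph*{Intuition}
We want to recover a typical $S\in\cP$ from its trace on $O(n/\delta)$ points. By separation, it is enough to find a member of $\cP$ within distance $\delta$ of $S$. An arbitrary member that agrees with $S$ on a sample loses a logarithm, which comes from a union bound over all traces on the sample. If we already have a guess $R$ and move to the nearest consistent set, the union bound is needed only over the sample points in $S\sd R$. When $|S\sd R|$ is of order $1/q$, a $q$-sample has on average only a constant number of such points. So we can keep the error of order $1/q$ while doubling $q$. All the samples together are about twice as large as the last one.

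\paragraph*{Details}
Assume that $\cP$ is nonempty, and put $b=2(a+2)$. A single move has the following effect.

\begin{cl}\label{claim}
Let $R,S\in\cP$ be fixed, let $A$ be a $q$-sample, and let $T=\near(R,S,A)$. Then
\[
\Ex|S\sd T|\le\frac{|S\sd R|}{4}+\frac bq .
\]
\end{cl}

\begin{proof}[Proof of Proposition~\ref{prop}, assuming the claim]
Let $p=12b/\delta$, so that $K/\delta=8p$. If $p\ge1$, the projection onto $X$ itself gives the bound. Otherwise, choose an integer $h\ge1$ with $n/4^h\le b/p$. Take independent samples $A_0,\dots,A_{h-1}$, where $A_j$ is a $(p/2^j)$-sample, and let $Y$ be their union. Each element lies in $Y$ with probability at most $2p$.

Fix one member $R^*$ of $\cP$. For every $S\in\cP$, define the guesses
\[
S_h=R^*,\qquad S_j=\near(S_{j+1},S,A_j)\quad (j=h-1,\dots,0).
\]
Since $S_{j+1}$ is independent of $A_j$, the claim gives $\Ex|S\sd S_j|\le\frac14\Ex|S\sd S_{j+1}|+2^jb/p$. Hence
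\[
\Ex|S\sd S_0|\le\frac n{4^h}+\frac bp\sum_{j=0}^{h-1}\frac{2^j}{4^j}\le\frac{3b}p=\frac\delta4 .
\]
Call $S$ \emph{good} if
\[
|S\sd S_0|\le\delta,\qquad |S\cap Y|\le8pl,\qquad |Y|\le8pn .
\]
By Markov's inequality, each condition fails with probability at most $1/4$. We can therefore fix the samples so that at least $|\cP|/4$ sets are good. A good set $S$ equals $S_0$, by separation, and $S_0$ is determined by $S\cap Y$. So the good sets have distinct traces on $Y$, and there are at most $\psi_\cP(8pn,8pl)$ of them.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
Let $D=S\sd R$ be the set of old errors, and let $U=D\cap(S\sd T)$ be the set of those that $T$ repeats. As $S$ is a candidate for $T$,
\[
|D|\ge|T\sd R|=|D|+|S\sd T|-2|U|,\qquad\text{that is,}\qquad |S\sd T|\le2|U|.
\]
To estimate $|U|$, take a second $q$-sample $B$, independent of $A$, and put $Z=D\cap(A\cup B)$. The set $U$ is determined by $A$ and is disjoint from $A$. Thus
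\[
\Ex|U\cap Z|=\Ex|U\cap B|=q\,\Ex|U| .
\]

Condition on $Z$, and write $u=a+|Z|/16$. The points of $Z$ now lie in $A$ independently, each with probability $q/(2q-q^2)\ge1/2$. So a fixed $s$-element subset of $Z$ misses $A$ with probability at most $2^{-s}$. The set $U\cap Z$ misses $A$, and it is one of the sets $(S\sd Q)\cap Z$ with $Q\in\cP$. By \eqref{eq:growth} there are at most $2^u$ of these, so the union bound gives
\[
\Pr\big[\,|U\cap Z|>u+t \bigm| Z\,\big]\le 2^u\,2^{-(u+t)}=2^{-t}\qquad(t\ge0).
\]
Integrating over $t$ yields $\Ex[\,|U\cap Z|\mid Z\,]\le u+2$. Since $\Ex|Z|\le2q|D|$, we obtain
\[
q\,\Ex|U|\le a+2+\frac{q|D|}8 ,
\]
and therefore $\Ex|S\sd T|\le2\,\Ex|U|\le |D|/4+b/q$.
\end{proof}

\section{Systems of bounded VC-dimension}\label{sec:vc}

This section is not needed for Theorem~\ref{thm:main}. The \emph{VC-dimension} of $\cP$ is the largest size of a set $Y$ with $\cP|_Y=2^Y$. If it is at most $v$, where $v\ge1$, the Sauer--Shelah lemma \cite{Sauer,Shelah} states that $|\cP|_Y|\le\sum_{i\le v}\binom{|Y|}{i}$. This sum is at most $(em/v)^v$ for every $m\ge\max\{|Y|,v\}$.

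\begin{coro}
There is an absolute constant $c$ with the following property. Let $1\le\delta\le n$, and let $\cP$ be a $\delta$-separated system of VC-dimension at most $v\ (\ge1)$ whose members have size at most $l$. Then
\[
|\cP|\le4\,\psi_\cP\Big(\frac{cvn}\delta,\frac{cvl}\delta\Big)\le4\Big(\frac{ecn}\delta\Big)^v .
\]
\end{coro}

\begin{proof}
For every integer $m\ge0$,
\[
\sum_{i\le v}\binom mi\le32^v\Big(1+\frac1{32}\Big)^m\le2^{5v+m/16}.
\]
So \eqref{eq:growth} holds with $a=5v$, and Proposition~\ref{prop} gives the first inequality with $c=192\cdot7$. The second is the Sauer--Shelah bound with $m=cvn/\delta$.
\end{proof}

Up to absolute constants, the first inequality is Mustafa's shallow packing lemma for arbitrary shallow-cell complexity \cite{Mustafa}. The second is Haussler's bound $(O(n/\delta))^v$, in which the base does not depend on $v$ \cite{Haussler}.

\end{document}
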